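\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\begin{abstract}
Mollabashi, Shiba, Takayanagi, Tamaoka and Wei found numerically that the pseudo entropy of two states of a free scalar field has three properties. It obeys an area law, it saturates when one state is held fixed, and it never exceeds the mean of the two entanglement entropies. They conjectured that this behavior is universal. We prove it for free bosonic fields. The inequality and the saturation hold, with optimal bounds, for any two pure Gaussian states and any subsystem. The area law holds as soon as one of the two states is the ground state of a gapped harmonic lattice. The proofs rest on Weyl--Horn inequalities for the oscillator semigroup, which we establish together with their converse. We also prove the conjecture of Seshadreesan, Lami and Wilde on the finiteness of the Petz--R\'enyi divergence of Gaussian states, and extend it to all $\alpha$-$z$ divergences of order $\alpha>1$.
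\end{abstract}

\title[Weyl--Horn inequalities for the oscillator semigroup]{Weyl--Horn inequalities for the oscillator semigroup, pseudo entropy and R\'enyi divergences of Gaussian states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents

\section{Introduction}
This work concerns two conjectures on entropies that depend on a \emph{pair} of Gaussian states. For one state, a symplectic change of variables separates the modes, and every entropy is a sum of one-mode terms. Two states cannot in general be separated simultaneously. We regard them instead as elements of a semigroup of integral operators, and study how normal forms behave under multiplication. The next two subsections introduce the semigroup and the pseudo entropy. Subsection \ref{sub:former} describes the conjectures and the earlier work, and Subsection \ref{sub:present} states the results.

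\subsection{The oscillator semigroup}
A \emph{Gaussian} is a square integrable function $e^{q}$, where $q$ is a complex polynomial of degree two. We write $\cG_d$ for the set of operators
\[
 T_\psi f(x)=\int_{\bR^d}\psi(x,y)f(y)\,dy,\qquad f\in L^2(\bR^d),
\]
where $\psi$ is a Gaussian on $\bR^{2d}$. This is Howe's oscillator semigroup \cite{Howe}, with linear terms allowed in the exponent.

The singular values and the eigenvalues of $T\in\cG_d$ form $d$-fold geometric progressions
\begin{equation}\label{ladders}
 c\,s_1^{k_1}\cdots s_d^{k_d}\qquad\text{and}\qquad \lambda\,\mu_1^{k_1}\cdots\mu_d^{k_d},\qquad k\in\bN_0^d,
\end{equation}
with $1>s_1\geq\dots\geq s_d\geq0$ and $1>|\mu_1|\geq\dots\geq|\mu_d|$; see Theorem \ref{normal} and Proposition \ref{spectrum}. We call $s(T)=(s_j)$ the \emph{Schmidt parameters} and $\mu(T)=(\mu_j)$ the \emph{multipliers} of $T$. They are unchanged when $T$ is multiplied by a nonzero constant.

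\subsection{Pseudo entropy of Gaussian states}\label{sub:pseudo}
Let $\psi_1,\psi_2$ be normalized Gaussians in the variables $(x,y)$, where $x$ describes a subsystem and $y$ its complement. We assume $x,y\in\bR^d$. The case of unequal dimensions reduces to this one: multiply both states by the same normalized Gaussian in additional variables, which changes none of the nonzero spectra below.

Put $T_i=T_{\psi_i}$. The reduced states and the \emph{reduced transition matrix} are
\[
 \rho_1=T_1T_1^*,\qquad \rho_2=T_2T_2^*,\qquad \tau=\frac{T_1T_2^*}{\tr(T_1T_2^*)}.
\]
The denominator is the Gaussian integral $\langle\psi_1,\psi_2\rangle$, which is never zero. Throughout the discussion of pseudo entropy we write
\[
 s=s(T_1),\qquad t=s(T_2),\qquad \mu=\mu(\tau).
\]
The \emph{pseudo entropy} $S(\tau)=-\tr(\tau\log\tau)$ was introduced in \cite{NTTTW}. The eigenvalues of $\tau$ are $\prod_j(1-\mu_j)\mu_j^{k_j}$. Taking logarithms factor by factor gives
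\begin{equation}\label{defS}
 S(\tau)=\sum_{j=1}^d h(\mu_j),\qquad h(\zeta)=-\log(1-\zeta)-\frac{\zeta\log\zeta}{1-\zeta},\qquad h(0)=0,
\end{equation}
with principal branches. In terms of $\nu_j=\frac12(1+\mu_j)/(1-\mu_j)$, this is the formula
\[
 S(\tau)=\sum_j\big[(\nu_j+\tfrac12)\log(\nu_j+\tfrac12)-(\nu_j-\tfrac12)\log(\nu_j-\tfrac12)\big]
\]
used in \cite{MSTTW1}. When the spectrum of $\tau$ is nonnegative, there is no ambiguity in $\log\tau$. Otherwise we take \eqref{defS} as the definition. For $\psi_1=\psi_2$ it reduces to the entanglement entropy $S(\rho_1)=\sum_jh(s_j^2)$.

\subsection{Pairs of Gaussian states: former contributions}\label{sub:former}
Mollabashi, Shiba, Takayanagi, Tamaoka and Wei \cite{MSTTW1} computed $S(\tau)$ for ground states of one-dimensional free scalar fields with different masses and dynamical exponents. They observed the following properties.
\begin{enumerate}[(P1)]
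 \item \emph{Area law.} The pseudo entropy is governed by the size of the boundary of the subsystem.
 \item \emph{Saturation.} With $\psi_1$ fixed, it remains bounded while the entanglement of $\psi_2$ grows.
 \item \emph{Non-positivity of the difference.} $S(\tau)-\frac12\big(S(\rho_1)+S(\rho_2)\big)\leq0$.
\end{enumerate}
They conjectured that this behavior is universal in field theories. For spin chains they found that (P3) can fail for states in different phases, and proposed it as a test of whether two states lie in the same phase; see also \cite{MSTTW2}. The evidence known to us is numerical, perturbative, or restricted to particular states, even for free bosons.

The second conjecture concerns mixed Gaussian states. Seshadreesan, Lami and Wilde \cite[Theorem 19]{SLW} proved that a strict inequality between two covariance matrices makes the Petz--R\'enyi divergence of order $\alpha>1$ finite. They obtained a similar condition for the sandwiched divergence, and left necessity as an open problem \cite[Section VIII]{SLW}. Androulakis and John \cite{AJ} proved the conjectured necessity in the Petz case for displaced faithful thermal states.

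Several of our tools are classical. The normal form of $T_\psi$ is the modewise Schmidt decomposition \cite{BR,GECP}. For injective operators with centered kernel, it is a case of the factorization of the metaplectic semigroup in \cite{Brunet,Hormander}, which gives the polar decomposition in \cite[Section 4.2]{GRT}. The action of Gaussian operators on the Siegel disc and the form of their spectra are treated in \cite{Neretin}. The contraction of the Siegel domain by symplectic semigroups is a familiar principle; see e.g.\ \cite{Bougerol}. Related majorization results are Neeb's convexity theorem \cite{Neeb} and Hiroshima's inequality for the symplectic eigenvalues of a sum \cite{Hiroshima}.

\subsection{Present contributions}\label{sub:present}
For nonincreasing vectors $u,v\in[0,\infty)^d$ we write
\[
 u\prec v\qquad\text{if}\qquad u_1\cdots u_k\leq v_1\cdots v_k\quad\text{for }k=1,\dots,d.
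\]
Products, powers and moduli of vectors are taken entrywise.

\subsubsection{Weyl--Horn inequalities}
Multipliers and Schmidt parameters obey the same inequalities as the eigenvalues and singular values of a $d\times d$ matrix.

\begin{theorem}\label{thmWH}
Let $T,T_1,T_2\in\cG_d$.
\begin{enumerate}[(i)]
 \item $|\mu(T)|\prec s(T)$.
 \item $s(T_1T_2)\prec s(T_1)s(T_2)$.
 \item Conversely, let $s,t\in(0,1)^d$ be nonincreasing, and let $\mu\in(\bC\setminus\{0\})^d$ satisfy $|\mu|\prec st$. Then there are $T_1,T_2\in\cG_d$ with $s(T_1)=s$, $s(T_2)=t$ and $\mu(T_1T_2^*)=\mu$.
\end{enumerate}
\end{theorem}

The $\mu_j$ are \emph{ratios} of eigenvalues of $T$. Weyl's inequalities for $T$ itself bound numerator and denominator from the same side, so they do not directly give (i). We apply them instead to a $d\times d$ matrix that describes $T$ near a Gaussian eigenfunction.

\subsubsection{Non-positivity of the difference}
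Our main result proves (P3). It also involves the SVD entropy of \cite{PTTW}, that is, the von Neumann entropy of $|\tau|/\tr|\tau|$. By \eqref{ladders}, this is $S_{\mathrm{SVD}}(\tau)=\sum_jh(s_j(\tau))$.

\begin{theorem}\label{thmMain}
For any two pure Gaussian states,
\begin{equation}\label{chain}
 \Re S(\tau)\leq S_{\mathrm{SVD}}(\tau)\leq\sum_{j=1}^dh(s_jt_j)\leq\frac{S(\rho_1)+S(\rho_2)}2 .
\end{equation}
For every $s$ and $t$ there are states for which the first two inequalities are equalities. The two ends of \eqref{chain} agree if and only if $\mu=s^2=t^2$. Moreover,
\begin{equation}\label{renyi}
 |\tr\tau^n|^2\geq\tr\rho_1^n\,\tr\rho_2^n,\qquad n=2,3,\dots
\end{equation}
\end{theorem}

Inequality \eqref{renyi} is (P3) for the real part of the pseudo R\'enyi entropy $(1-n)^{-1}\log\tr\tau^n$. It involves no choice of branch.

\subsubsection{Saturation and the area law}
Let $S_{1/4}(\rho)=\frac43\log\tr\rho^{1/4}$ be the R\'enyi entropy of order $1/4$.

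\begin{theorem}\label{thmSat}
For a fixed pure Gaussian state $\psi_1$ on $\bR^{2d}$, the supremum over all pure Gaussian states $\psi_2$ is
\begin{equation}\label{sup}
 \sup_{\psi_2}\,\Re S(\tau)=\sum_{j=1}^dh(s_j)=S\big(\rho_1^{1/2}/\tr\rho_1^{1/2}\big).
\end{equation}
Furthermore, for every $\psi_2$,
\begin{equation}\label{modulus}
 |S(\tau)|\leq2\min\big\{S_{1/4}(\rho_1),S_{1/4}(\rho_2)\big\}.
\end{equation}
\end{theorem}

Thus an assumption on one state suffices for (P1). Let $\Lambda=(\bZ/N\bZ)^\kappa$ carry the graph distance. For $\Omega\subset\Lambda$, let $|\partial\Omega|$ be the number of edges leaving $\Omega$.

\begin{corollary}\label{corArea}
Let $(K_{xy})_{x,y\in\Lambda}$ be real symmetric, with $0<m^2I\leq K\leq M^2I$ and $K_{xy}=0$ for $\dist(x,y)>R$. Let $\psi_1$ be the ground state of $-\Delta_q+Kq\cdot q$ on $L^2(\bR^\Lambda)$. For every subsystem $\Omega$ and every pure Gaussian state $\psi_2$,
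\[
 |S(\tau)|\leq C\,|\partial\Omega|,
\]
where $C$ depends only on $\kappa,R,m,M$.
\end{corollary}

The state $\psi_2$ may have extensive entanglement. For instance, it may be the evolution of $\psi_1$ under any quadratic Hamiltonian, at any time.

These results settle the conjecture of \cite{MSTTW1} for free bosonic fields with a cutoff, with constants independent of the number of modes. We make no claim about interacting fields. Example \ref{fermions} shows that (P3) does not extend to all pairs of free fermion ground states in the same phase.

\subsubsection{Finiteness of R\'enyi divergences}
Let $\rho,\sigma$ be Gaussian density operators on $L^2(\bR^d)$, with $\sigma$ faithful, and let $\alpha>1$, $z>0$. If $\rho^{\alpha/(2z)}=\sigma^{(\alpha-1)/(2z)}Y$ for a bounded operator $Y$, which is then unique, the $\alpha$-$z$ divergence \cite{AD} is
\[
 D_{\alpha,z}(\rho\|\sigma)=\frac1{\alpha-1}\log\tr\,(YY^*)^z.
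\]
Otherwise it is $+\infty$. The choices $z=1$ and $z=\alpha$ give the Petz and the sandwiched divergence. Write $V_{\rho(p)}$ for the covariance matrix of the Gaussian state $\rho^p/\tr\rho^p$.

\begin{theorem}\label{thmSLW}
$D_{\alpha,z}(\rho\|\sigma)$ is finite if and only if $V_{\sigma((\alpha-1)/z)}>V_{\rho(\alpha/z)}$.
\end{theorem}

For $z=1$ this is the conjecture of Seshadreesan, Lami and Wilde. The mean vectors are arbitrary, and $\rho$ need not be faithful.

\subsection*{Outline}
Section \ref{sec:pre} collects the known results that we use. Theorem \ref{thmWH} is proved in Section \ref{sec:analysis}. Section \ref{sec:pseudo} treats pseudo entropy, and Section \ref{sec:div} treats R\'enyi divergences.

\section{Preliminaries and notation}\label{sec:pre}
The product $v\cdot w=\sum_jv_jw_j$ is bilinear, and $v^*$ is the conjugate transpose. Inner products are linear in the first variable. We use multi-indices, with $0^0=1$. The singular values of a map $L$ between $d$-dimensional Hilbert spaces are $\sigma_1(L)\geq\dots\geq\sigma_d(L)$.

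\subsection{Majorization}
The following results of Weyl and Horn can be found in \cite[Chapter 9]{MOA}.

\begin{theorem}\label{matrices}
Let $L,L_1,L_2$ be $d\times d$ matrices.
\begin{enumerate}[(i)]
 \item If $\mu$ lists the eigenvalues of $L$ by nonincreasing modulus, then $|\mu|\prec\sigma(L)$.
 \item $\sigma(L_1L_2)\prec\sigma(L_1)\sigma(L_2)$.
 \item If $|\mu|\prec u$ and $|\mu_1\cdots\mu_d|=u_1\cdots u_d>0$, then some matrix has eigenvalues $\mu$ and singular values $u$.
\end{enumerate}
\end{theorem}

We also need a standard consequence of $\prec$, with its equality case.

\begin{lemma}\label{abel}
Let $\varphi:[0,1)\to[0,\infty)$ satisfy $\varphi(0)=0$. Suppose that $F(x)=\varphi(e^x)$ is differentiable, increasing and convex on $(-\infty,0)$. If $u,v\in[0,1)^d$ and $u\prec v$, then $\sum_j\varphi(u_j)\leq\sum_j\varphi(v_j)$. If $F$ is strictly convex, equality implies $u=v$.
\end{lemma}
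\begin{proof}
Let $u_1,\dots,u_r$ be the nonzero entries of $u$. Then $v_1,\dots,v_r>0$. For $j\leq r$, put $x_j=\log u_j$ and $y_j=\log v_j$. By convexity,
\[
 \sum_{j\leq r}\big(F(y_j)-F(x_j)\big)\geq\sum_{j\leq r}F'(x_j)(y_j-x_j).
\]
The numbers $F'(x_j)$ are nonnegative and nonincreasing, and the partial sums of $y_j-x_j$ are nonnegative. Summation by parts shows that the right-hand side is nonnegative. The remaining terms $\varphi(v_j)$, $j>r$, are nonnegative too.

If $F$ is strictly convex, then $\varphi>0$ on $(0,1)$. Equality then forces $x_j=y_j$ for $j\leq r$, and $v_j=0$ for $j>r$.
\end{proof}

\subsection{Gaussians and the Bargmann transform}\label{sub:bargmann}
For this subsection we refer to \cite[Chapters 1, 4 and 5]{Folland}. The Gaussians on $\bR^d$ are the nonzero multiples of
\[
 g_{Z,b}(x)=\exp\big(-\tfrac12Zx\cdot x+b\cdot x\big),\qquad Z=Z^\top,\quad\Re Z>0,\quad b\in\bC^d.
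\]
A \emph{Gaussian unitary} is a product of a metaplectic operator, a phase-space translation and a phase factor. Conjugation by a Gaussian unitary preserves the span of the operators $1,x_j,\partial_j$. Gaussian unitaries act transitively on the normalized Gaussians, and they transform $Z$ by linear fractional maps.

Let $\phi_k$, $k\in\bN_0^d$, be the Hermite functions. The Bargmann transform is the unitary map $\phi_k\mapsto w^k/\sqrt{k!}$ onto the Fock space of entire functions in $L^2(\bC^d,\pi^{-d}e^{-|w|^2}dw)$. It carries the creation and annihilation operators to $w_j$ and $\partial_{w_j}$. It carries the Gaussians onto the nonzero multiples of
\[
 G_{A,b}(w)=\exp\big(\tfrac12Aw\cdot w+b\cdot w\big),\qquad A=A^\top,\quad\norm A<1,
\]
where $A=(I-Z)(I+Z)^{-1}$. These are all the exponentials of polynomials of degree at most two that lie in the Fock space. For a unitary matrix $W$, the substitution $F(w)\mapsto F(Ww)$ is a Gaussian unitary.

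\subsection{The normal form}
The set $\cG_d$ is closed under products, adjoints and multiplication by Gaussian unitaries. For $s\in[0,1)^d$, define the Mehler operator by $M_s\phi_k=s^k\phi_k$. On the Fock space,
\begin{equation}\label{mehlerFock}
 M_sF(w)=F(Dw),\qquad D=\diag(s_1,\dots,s_d).
\end{equation}
It lies in $\cG_d$, since its kernel is a positive multiple of
\begin{equation}\label{mehler}
 \prod_{j=1}^d\exp\Big(-\frac{1+s_j^2}{2(1-s_j^2)}(x_j^2+y_j^2)+\frac{2s_j}{1-s_j^2}x_jy_j\Big).
\end{equation}

\begin{theorem}[\cite{BR,GECP}]\label{normal}
Every $T\in\cG_d$ can be written as $T=c\,UM_sV$, where $c>0$, $U$ and $V$ are Gaussian unitaries, and $1>s_1\geq\dots\geq s_d\geq0$.
\end{theorem}

The singular values of $T$ are therefore the numbers $cs^k$. In particular, $T$ belongs to the Schatten class of every positive order, and $s(T^*)=s(T)$.

\begin{remark}\label{unique}
A progression as in \eqref{ladders}, counted with multiplicities, determines its ratios up to order. To see this, divide by the unique term of largest modulus. Once some ratios are known, delete all monomials in them. A remaining nonzero term of largest modulus is then a further ratio. Hence $s(T)$ and $\mu(T)$ are well defined.
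\end{remark}

\section{Analysis of the oscillator semigroup}\label{sec:analysis}
We attach a $d\times d$ matrix to each operator in $\cG_d$ and each Gaussian. Its singular values are bounded by the Schmidt parameters. At a Gaussian eigenfunction, its eigenvalues give the multipliers.

\subsection{The differential at a Gaussian}
For a Gaussian $g$, let
\[
 \cP_n(g)=\{pg:\ p\text{ a polynomial of degree at most }n\},\qquad \cE(g)=\cP_1(g)/\bC g.
\]
With the quotient norm from $L^2$, the space $\cE(g)$ is a Hilbert space of dimension $d$. If $g$ is a multiple of $g_{Z,b}$, then $|g|^2/\norm g^2$ is a normal density with covariance $\frac12(\Re Z)^{-1}$. Therefore
\begin{equation}\label{metric}
 \norm{(v\cdot x)g}_{\cE(g)}^2=\tfrac12\,v^*(\Re Z)^{-1}v\,\norm g^2,\qquad v\in\bC^d.
\end{equation}
The space $\cP_n(g)$ is also obtained by applying to $g$ the polynomials of degree at most $n$ in $x_j$ and $\partial_j$. Hence a Gaussian unitary $U$ maps $\cP_n(g)$ onto $\cP_n(Ug)$. For the same reason, the Bargmann transform maps $\cP_n(g)$ onto the corresponding space of polynomial multiples of the transform of $g$.

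Now let $T\in\cG_d$ have kernel proportional to
\[
 \exp\big(-\tfrac12Px\cdot x+x\cdot By-\tfrac12Qy\cdot y+\xi\cdot x+\eta\cdot y\big).
\]
Gaussian integration gives
\begin{equation}\label{action}
 Tg_{Z,b}=e^{p(b)}\,g_{\Phi(Z),\,L_Z(b+\eta)+\xi},
\end{equation}
where
\[
 \Phi(Z)=P-B(Q+Z)^{-1}B^\top,\qquad L_Z=B(Q+Z)^{-1},
\]
and $p$ is a polynomial whose coefficients depend on $Z$. We have $\Re\Phi(Z)>0$ because $Tg_{Z,b}\in L^2$. Differentiate \eqref{action} with respect to $b$ in the directions $v_1,\dots,v_n$. For $g=g_{Z,b}$ we obtain
\begin{equation}\label{graded}
 T\Big[\prod_{i=1}^n(v_i\cdot x)\,g\Big]\equiv\prod_{i=1}^n(L_Zv_i\cdot x)\,Tg\pmod{\cP_{n-1}(Tg)}.
\end{equation}

\begin{definition}
Let $T$ be in $\cG_d$ or a Gaussian unitary. The \emph{differential} of $T$ at a Gaussian $g$ is the map $d_gT:\cE(g)\to\cE(Tg)$ induced by $(\norm g/\norm{Tg})\,T$.
\end{definition}

The differential of a Gaussian unitary is unitary. Directly from the definition,
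\begin{equation}\label{chainrule}
 d_g(T_1T_2)=d_{T_2g}T_1\circ d_gT_2.
\end{equation}
The next estimate is the central step.

\begin{proposition}\label{contraction}
For $T\in\cG_d$ and every Gaussian $g$,
\[
 \sigma_j(d_gT)\leq s_j(T),\qquad j=1,\dots,d.
\]
For a suitable $g$, equality holds for all $j$.
\end{proposition}
\begin{proof}
By Theorem \ref{normal} and \eqref{chainrule}, we may assume $T=M_s$. We work in the Fock space, at $G=G_{A,b}$.

We first compute the norm of $\cE(G)$. The operators $c_j=\partial_{w_j}-(Aw)_j-b_j$ annihilate $G$ and satisfy
\[
 [c_j,c_k^*]=H_{jk},\qquad H=I-A\overline A.
\]
Since $\overline A=A^*$, we have $0<H\leq I$. For $u\in\bC^d$, the vector $\sum_ku_kc_k^*G$ is orthogonal to $G$, has squared norm $u^*Hu\,\norm G^2$, and equals $(Hu\cdot w)G$ modulo $G$. Thus
\[
 \norm{(v\cdot w)G}^2_{\cE(G)}=v^*H^{-1}v\,\norm G^2.
\]

By \eqref{mehlerFock}, $M_sG=G_{DAD,Db}$ and $M_s[(v\cdot w)G]=(Dv\cdot w)M_sG$. So, in suitable orthonormal bases, $d_GM_s$ has the matrix
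\begin{equation}\label{matrixdiff}
 \widetilde H^{-1/2}DH^{1/2},\qquad \widetilde H=I-DAD^2\overline AD.
\end{equation}
Its squared singular values are the min-max values of the quotient $v^*DHDv/v^*\widetilde Hv$. Expanding the products gives
\begin{equation}\label{identity}
 \widetilde H=DHD+(I-D^2)+DA(I-D^2)A^*D\geq DHD+(I-D^2).
\end{equation}

Let $v$ be a unit vector with $v_1=\dots=v_{j-1}=0$, and put $a=v^*DHDv$. Since $H\leq I$, we have $0\leq a\leq s_j^2$. By \eqref{identity},
\[
 \frac{v^*DHDv}{v^*\widetilde Hv}\leq\frac a{a+1-s_j^2}\leq s_j^2.
\]
These vectors span a subspace of codimension $j-1$, so the min-max principle gives $\sigma_j(d_GM_s)\leq s_j$. For $A=0$, the matrix \eqref{matrixdiff} is $D$, and equality holds.
\end{proof}

\subsection{The spectrum}
The form of the spectrum is known \cite{Neretin}. We include a proof, which covers linear terms and non-injective operators and identifies the multipliers.

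\begin{proposition}\label{spectrum}
Let $T\in\cG_d$. The map $\Phi$ has a fixed point. Let $Z$ be any fixed point, and let $\mu$ list the eigenvalues of $L_Z$ by nonincreasing modulus. Then $|\mu|\prec s(T)$. For some $\lambda\neq0$, the nonzero eigenvalues of $T$, with algebraic multiplicities, are the nonzero numbers among $\lambda\mu^k$, $k\in\bN_0^d$. Moreover,
\begin{equation}\label{trace}
 \tr T^n=\lambda^n\prod_{j=1}^d(1-\mu_j^n)^{-1},\qquad n\geq1.
\end{equation}
\end{proposition}
\begin{proof}
Write $T=cUM_sV$ and use the coordinate $A=(I-Z)(I+Z)^{-1}$. The operator $M_s$ acts by $A\mapsto DAD$, with values in the compact set $\{\norm A\leq s_1^2\}$. The unitaries $U$ and $V$ act continuously. Hence $\Phi$ maps the whole disc $\{\norm A<1\}$ into a closed ball $\{\norm A\leq r\}$ with $r<1$. Brouwer's theorem, applied to this ball, gives a fixed point.

Let $\Phi(Z)=Z$. By \eqref{metric} and \eqref{graded}, the differential of $T$ at $g_{Z,0}$ has the same singular values as
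\[
 (\Re Z)^{-1/2}L_Z(\Re Z)^{1/2}.
\]
This matrix is similar to $L_Z$. Theorem \ref{matrices}(i) and Proposition \ref{contraction} give $|\mu|\prec s(T)$.

In particular $|\mu_1|<1$, so the equation $b=L_Z(b+\eta)+\xi$ has a solution. By \eqref{action}, the Gaussian $g=g_{Z,b}$ satisfies $Tg=\lambda g$ with $\lambda\neq0$. By \eqref{graded}, every $\cP_n(g)$ is invariant under $T$. On $\cP_n(g)/\cP_{n-1}(g)$, the operator $T$ acts as $\lambda$ times the $n$-th symmetric power of $L_Z$. Its eigenvalues there are $\lambda\mu^k$, $|k|=n$.

The union of the spaces $\cP_n(g)$ is dense, since a Gaussian unitary maps it onto the span of the Hermite functions. If $\Pi_n$ is the orthogonal projection onto $\cP_n(g)$, then $\Pi_nT\Pi_n\to T$ in trace norm. The Fredholm determinant is continuous in this norm, so
\[
 \det(I-\zeta T)=\prod_{k\in\bN_0^d}(1-\zeta\lambda\mu^k),\qquad\zeta\in\bC.
\]
Its zeros are the reciprocals of the nonzero eigenvalues, with algebraic multiplicities. Finally, Lidskii's theorem gives \eqref{trace}. For these facts on trace class operators, see \cite[Chapter 3]{Simon}.
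\end{proof}

\subsection{The Weyl--Horn inequalities and their converse}

\begin{proof}[Proof of Theorem \ref{thmWH}]
Item (i) is contained in Proposition \ref{spectrum}.

For (ii), choose $g$ giving equality in Proposition \ref{contraction} for $T_1T_2$. By \eqref{chainrule} and Theorem \ref{matrices}(ii),
\[
 s(T_1T_2)=\sigma\big(d_{T_2g}T_1\circ d_gT_2\big)\prec\sigma(d_{T_2g}T_1)\,\sigma(d_gT_2).
\]
By Proposition \ref{contraction}, the last vector is entrywise at most $s(T_1)s(T_2)$.

For (iii), put $r=st$ and
\[
 u=(r_1,\dots,r_{d-1},u_d),\qquad u_d=\frac{|\mu_1\cdots\mu_d|}{r_1\cdots r_{d-1}}\in(0,r_d].
\]
Then $\mu$ and $u$ satisfy the hypotheses of Theorem \ref{matrices}(iii). Choose $a\in[0,1)$ such that
\[
 r_d^2\,\frac{1-a^2}{1-r_d^4a^2}=u_d^2,
\]
and let $g$ have Bargmann transform $\exp(aw_d^2/2)$. By \eqref{matrixdiff}, $\sigma(d_gM_r)=u$.

Take a Gaussian unitary $U_0$ for which $U_0M_rg$ is a positive multiple of $g$. The endomorphism $J=d_g(U_0M_r)$ of $\cE(g)$ has singular values $u$. By Theorem \ref{matrices}(iii) and the singular value decomposition, there are unitaries $W_1,W_2$ of $\cE(g)$ such that $W_1JW_2$ has eigenvalues $\mu$. The same is then true of $W_2W_1J$.

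Every unitary of $\cE(g)$ is the differential of a Gaussian unitary fixing $g$. For $g=\phi_0$ this follows from the substitutions $F(w)\mapsto F(Ww)$, and the general case follows by conjugation. Choose such a $U_1$ with $d_gU_1=W_2W_1$, and put $T=U_1U_0M_r$.

Then $Tg=\lambda g$ with $\lambda>0$. By \eqref{graded}, $L_Z$ is the matrix of $d_gT=W_2W_1J$ in the basis $(x_jg)_j$, where $Z$ is the parameter of $g$. Proposition \ref{spectrum} gives $\mu(T)=\mu$. It remains to take $T_1=U_1U_0M_s$ and $T_2=M_t$.
\end{proof}

\section{Applications to pseudo entropy}\label{sec:pseudo}
We return to the notation of Subsection \ref{sub:pseudo}. Since $s(T_2^*)=t$, Theorem \ref{thmWH} gives
\begin{equation}\label{majtau}
 |\mu|\prec s(\tau)\prec st.
\end{equation}

\subsection{The one-mode entropy}
The multipliers may be complex, so we need estimates for $h$ on the whole unit disc. Put
\[
 \ell(r)=\log\frac{1+\sqrt r}{1-\sqrt r}=2\sum_{n\geq0}\frac{r^{n+1/2}}{2n+1},\qquad0\leq r<1.
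\]

\begin{lemma}\label{onemode}
Let $\zeta\in\bC$ with $|\zeta|<1$.
\begin{enumerate}[(i)]
 \item The function $x\mapsto h(e^x)$ is positive, increasing and strictly convex on $(-\infty,0)$.
 \item $\Re h(\zeta)\leq h(|\zeta|)$, with equality only if $\zeta\geq0$.
 \item $|h(\zeta)|\leq\frac43\ell(|\zeta|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The case $\zeta=0$ is trivial. Write $\zeta=e^{-w}$, with $w=\varepsilon+i\theta$, $\varepsilon>0$ and $-\pi\leq\theta<\pi$. Then $h(\zeta)=f(w)$, where
\[
 f(w)=\frac w{e^w-1}-\log(1-e^{-w}),\qquad f'(w)=-\frac w{4\sinh^2(w/2)}=-\frac w{2(\cosh w-1)}.
\]

(i) Clearly $f(\varepsilon)>0$. Also, $-f'(\varepsilon)=\varepsilon^{-1}\big((\varepsilon/2)/\sinh(\varepsilon/2)\big)^2$ is positive and strictly decreasing.

(ii) The function $\theta\mapsto\Re f(\varepsilon+i\theta)$ is even. Its derivative $-\Im f'(w)$ has the sign of
\[
 \Im\big[w\,\overline{(\cosh w-1)}\big]=\theta(\cosh\varepsilon\cos\theta-1)-\varepsilon\sinh\varepsilon\sin\theta.
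\]
Let $0<\theta<\pi$. Using $\cos\theta<1$ and $\theta\cos\theta\leq\sin\theta$, we obtain
\[
 \theta(\cosh\varepsilon\cos\theta-1)<(\cosh\varepsilon-1)\,\theta\cos\theta\leq(\cosh\varepsilon-1)\sin\theta\leq\varepsilon\sinh\varepsilon\sin\theta.
\]
Hence $\Re f(\varepsilon+i\theta)$ is strictly decreasing on $[0,\pi]$.

(iii) Put $u=\sqrt{|\zeta|}$. We have
\[
 |\sinh(w/2)|^2=\sinh^2(\varepsilon/2)+\sin^2(\theta/2)\geq|w|^2/\pi^2,
\]
and therefore $|w/(e^w-1)|\leq\pi u/2$. The Taylor series of the logarithm gives $|\log(1-\zeta)|\leq-\log(1-u^2)$. On the other hand,
\[
 \ell(u^2)=2\log(1+u)-\log(1-u^2)\geq2u\log2-\log(1-u^2).
\]
The claim follows from $\pi/2<\frac83\log2$.
\end{proof}

\subsection{Non-positivity of the difference}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Lemma \ref{onemode}(i) allows us to apply Lemma \ref{abel} to $h$. By Lemma \ref{onemode}(ii) and \eqref{majtau},
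\[
 \Re S(\tau)\leq\sum_jh(|\mu_j|)\leq\sum_jh(s_j(\tau))\leq\sum_jh(s_jt_j).
\]
Moreover, $h(s_jt_j)\leq\frac12\big(h(s_j^2)+h(t_j^2)\big)$, with equality only for $s_j=t_j$. This follows from strict convexity when $s_jt_j>0$, and from positivity otherwise. We have proved \eqref{chain}.

If $T_1$ and $T_2$ are multiples of $M_s$ and $M_t$, then $\tau$ is a multiple of $M_{st}$. In this case the first two inequalities in \eqref{chain} are equalities.

Suppose that the two ends of \eqref{chain} agree. The equality cases above give $\mu=|\mu|$, $|\mu|=s(\tau)=st$ and $s=t$. The converse is immediate from \eqref{defS}.

It remains to prove \eqref{renyi}. Put
\[
 R_n(\zeta)=\frac{1-\zeta^n}{(1-\zeta)^n}=\frac{1+\zeta+\dots+\zeta^{n-1}}{(1-\zeta)^{n-1}}.
\]
By \eqref{trace} and $\tr\tau=1$, we have $\tr\tau^n=\prod_jR_n(\mu_j)^{-1}$. The same formula holds for $\rho_1$ and $\rho_2$, with multipliers $s^2$ and $t^2$.

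The Taylor coefficients of $R_n$ are nonnegative, and $R_n(0)=1$. Hence $|R_n(\zeta)|\leq R_n(|\zeta|)$, and $\log R_n(e^x)$ is positive, increasing and convex. Lemma \ref{abel} and the Cauchy--Schwarz inequality give
\[
 \prod_j|R_n(\mu_j)|\leq\prod_jR_n(s_jt_j)\leq\prod_j\sqrt{R_n(s_j^2)R_n(t_j^2)}.
\]
Taking reciprocals proves \eqref{renyi}.
\end{proof}

For fermions the one-mode entropy lacks the convexity of Lemma \ref{onemode}(i). Two-qubit computations like the next one appear in \cite{NTTTW}.

\begin{example}\label{fermions}
On two fermionic sites, consider
\[
 H_a=-(c_1^*c_2+c_2^*c_1)+\sinh a\,(c_1^*c_1-c_2^*c_2),\qquad a\in\bR.
\]
The ground state is proportional to $|10\rangle+e^a|01\rangle$, and the gap is $\cosh a\geq1$. Chains of such dimers are therefore in the same gapped phase for all $a$.

Take the ground states for the parameters $a$ and $-a$, with $a\neq0$. Each dimer cut by the boundary of the subsystem contributes a factor $\diag(\frac12,\frac12)$ to $\tau$, hence $\log2$ to $S(\tau)$. It contributes strictly less than $\log 2$ to each entanglement entropy. Thus (P3) fails, however small $a$ is.
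\end{example}

\subsection{Saturation and the area law}

\begin{proof}[Proof of Theorem \ref{thmSat}]
Since $t_j<1$ and $h$ is increasing, \eqref{chain} gives $\Re S(\tau)\leq\sum_jh(s_j)$.

For the reverse inequality, write $T_1=cUM_sV$ and take $T_2=c'UM_tV$ with $t=(t_0,\dots,t_0)$. Then $\tau$ is a multiple of $UM_{st}U^*$, so $S(\tau)=\sum_jh(t_0s_j)$. Let $t_0\to1$. The operator $\rho_1^{1/2}=cUM_sU^*$ has multipliers $s$, which gives the second equality in \eqref{sup}.

The series defining $\ell$ shows that Lemma \ref{abel} applies to it. By Lemma \ref{onemode}(iii) and \eqref{majtau},
\begin{equation}\label{ellbound}
 |S(\tau)|\leq\frac43\sum_j\ell(|\mu_j|)\leq\frac43\sum_j\ell(s_j).
\end{equation}
From $\tr\rho_1^p=\prod_j(1-s_j^2)^p(1-s_j^{2p})^{-1}$ and $\tr\rho_1^{1/2}\geq1$, we obtain
\[
 \sum_j\ell(s_j)=2\log\tr\rho_1^{1/4}-\log\tr\rho_1^{1/2}\leq\frac32S_{1/4}(\rho_1).
\]
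The same argument applies with $t$ in place of $s$. This proves \eqref{modulus}.
\end{proof}

\begin{remark}
No constant multiple of $\min\{S(\rho_1),S(\rho_2)\}$ can replace the right-hand side of \eqref{modulus}. This follows from \eqref{sup} with $d=1$, because $h(s)/h(s^2)\to\infty$ as $s\to0$.
\end{remark}

The following argument adapts the usual proof of the area law for harmonic lattices \cite{CEPD}.

\begin{proof}[Proof of Corollary \ref{corArea}]
The state $\psi_1$ is proportional to $\exp(-\frac12Wq\cdot q)$, where $W=K^{1/2}$ and $mI\leq W\leq MI$. Split $W$ according to $\Omega$ and its complement:
\[
 W=\begin{pmatrix}P&-B\\-B^\top&Q\end{pmatrix}.
\]
Let $\beta_j$ be the singular values of $P^{-1/2}BQ^{-1/2}$. Linear changes of variables within the two subsystems turn $\psi_1$ into a product of factors $\exp(-\frac12x_j^2-\frac12y_j^2+\beta_jx_jy_j)$ and of uncoupled Gaussians. After rescaling, comparison with \eqref{mehler} gives
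\[
 \beta_j=\frac{2s_j}{1+s_j^2}\geq s_j.
\]
Since $W\geq(m/M)(P\oplus Q)$, we also have $\beta_j\leq1-m/M$. Hence $\ell(s_j)\leq C_1\sqrt{\beta_j}$, where $C_1$ depends only on $m/M$.

Next, $P,Q\geq mI$. Using also the concavity of the fourth root, we get
\[
 \sum_j\sqrt{\beta_j}\leq m^{-1/2}\tr\,(B^\top B)^{1/4}\leq m^{-1/2}\sum_{y\notin\Omega}\big((B^\top B)_{yy}\big)^{1/4}\leq m^{-1/2}\sum_{x\in\Omega,\,y\notin\Omega}|W_{xy}|^{1/2}.
\]

The binomial series gives $W=M\sum_{n\geq0}\gamma_n(I-K/M^2)^n$, with $\sum_{n\geq1}|\gamma_n|=1$. The $(x,y)$ entry of the $n$-th term vanishes if $nR<\dist(x,y)$. Thus, for $x\neq y$,
\[
 |W_{xy}|\leq M\,(1-m^2/M^2)^{\dist(x,y)/R}.
\]
For $v\in\Lambda$, fix a shortest path from $0$ to $v$. If $x\in\Omega$ and $x+v\notin\Omega$, the translate of this path by $x$ leaves $\Omega$ at some step. The step and the edge used determine $x$, so there are at most $\dist(0,v)\,|\partial\Omega|$ such points. Consequently,
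\[
 \sum_{x\in\Omega,\,y\notin\Omega}|W_{xy}|^{1/2}\leq M^{1/2}\,|\partial\Omega|\sum_{v\in\bZ^\kappa}|v|_1\,(1-m^2/M^2)^{|v|_1/(2R)}.
\]
The series converges, and the corollary follows from \eqref{ellbound}.
\end{proof}

\section{Applications to R\'enyi divergences}\label{sec:div}
We now pass from products to quotients in $\cG_d$. We first recall some standard facts on Gaussian states \cite{Serafini}. Covariance matrices are normalized so that the vacuum has $V=I$.

By Williamson's theorem, every Gaussian state is a positive multiple of $UM_s^2U^*$, with $U$ a Gaussian unitary. Its positive powers therefore lie in $\cG_d$, and it is faithful exactly when all $s_j>0$. Conjugation by a Gaussian unitary changes all covariance matrices by the same congruence. For the state proportional to $M_s^2$,
\begin{equation}\label{thermal}
 (V+I)^{-1}=\tfrac12(I-D^2)\oplus\tfrac12(I-D^2).
\end{equation}

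For $w\in\bC^d$, put
\[
 E_w=\sum_k\frac{w^k}{\sqrt{k!}}\,\phi_k,\qquad X=\sqrt2\,(\Re w,\Im w).
\]
Then $\norm{E_w}^2=e^{|w|^2}$ and $M_sE_w=E_{Dw}$. The vectors $E_w/\norm{E_w}$ tend weakly to zero as $|w|\to\infty$. The Husimi function of a Gaussian state $\rho$ with mean $X_\rho$ is
\begin{equation}\label{husimi}
 e^{-|w|^2}\langle\rho E_w,E_w\rangle=C_\rho\exp\big(-(V_\rho+I)^{-1}(X-X_\rho)\cdot(X-X_\rho)\big),\qquad C_\rho>0.
\end{equation}

\begin{proposition}\label{quotient}
Let $\rho,\sigma$ be Gaussian states, with $\sigma$ faithful. The following conditions are equivalent.
\begin{enumerate}[(i)]
 \item $V_\sigma>V_\rho$.
 \item $\rho^{1/2}=\sigma^{1/2}Y$ for some $Y\in\cG_d$.
 \item $\rho^{1/2}=\sigma^{1/2}Y$ for some compact operator $Y$.
\end{enumerate}
\end{proposition}
\begin{proof}
After a conjugation, we may assume $\sigma^{1/2}=cM_s$, with all $s_j>0$. We absorb $c$ into $Y$. Consider
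\[
 F(w)=\norm{\rho^{1/2}E_w}^2\,e^{-|Dw|^2}.
\]
By \eqref{thermal} and \eqref{husimi}, $\log F$ is a real polynomial of degree at most two, with quadratic part
\[
 -\big[(V_\rho+I)^{-1}-(V_\sigma+I)^{-1}\big]X\cdot X.
\]
This form is negative definite exactly when (i) holds. If it is not negative definite, $F(w)F(-w)$ is bounded away from zero on some real line through the origin. Therefore (i) holds if and only if $F$ vanishes at infinity, and in that case $F$ is integrable.

(iii)$\Rightarrow$(i). Taking adjoints gives $\rho^{1/2}=Y^*M_s$. Hence
\[
 F(w)=\frac{\norm{Y^*E_{Dw}}^2}{\norm{E_{Dw}}^2}.
\]
This tends to zero at infinity, because $Y^*$ is compact and $D$ is invertible.

(i)$\Rightarrow$(ii). Integrate $F$ in polar coordinates in each variable. Parseval's identity and Tonelli's theorem give
\[
 \sum_ks^{-2k}\norm{\rho^{1/2}\phi_k}^2=\frac{(\det D)^2}{\pi^d}\int_{\bC^d}F(w)\,dw<\infty.
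\]
So $Y^*\phi_k=s^{-k}\rho^{1/2}\phi_k$ defines a Hilbert--Schmidt operator with $Y^*M_s=\rho^{1/2}$. The Bargmann transform of its kernel is
\[
 (w',w)\longmapsto\langle Y^*E_w,E_{\overline{w'}}\rangle=\langle\rho^{1/2}E_{D^{-1}w},E_{\overline{w'}}\rangle.
\]
Since $\rho^{1/2}\in\cG_d$, this function is the exponential of a polynomial of degree at most two. It lies in the Fock space, because $Y^*$ is Hilbert--Schmidt. By Subsection \ref{sub:bargmann}, the kernel is a Gaussian. Hence $Y\in\cG_d$.

(ii)$\Rightarrow$(iii) follows from Theorem \ref{normal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmSLW}]
Apply Proposition \ref{quotient} to the Gaussian states proportional to $\rho^{\alpha/z}$ and $\sigma^{(\alpha-1)/z}$.

If $D_{\alpha,z}(\rho\|\sigma)$ is finite, the operator $Y$ in its definition lies in the Schatten class of order $2z$. It is then compact, and the covariance inequality follows.

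Conversely, the covariance inequality implies that $Y$ exists and belongs to $\cG_d$. By Theorem \ref{normal} its singular values form a geometric progression, so $\tr(YY^*)^z<\infty$ for every $z>0$.
\end{proof}

\end{document}
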